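# Sharp positivity conditions for the regularized stress tensor of a coupled scalar field in de Sitter space

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when the regularized vacuum energy of a scalar field in de Sitter space is positive, for all masses $m>0$ and couplings $0\le\xi\le\frac16$. For the 2nd-order point-splitting stress tensor, we prove that each mass has exactly one critical coupling $\xi_c(m)$, below which the energy density is positive. We show that $\xi_c(m)>\frac17$ for every mass, and that $\frac17$ cannot be replaced by $0.1442$. We then classify the adiabatic subtractions of all orders. The regularized spectral energy density is convergent and positive for every mass and wavenumber in exactly two cases: the 2nd order with $0\le\xi\le\frac5{72}$, and the 0th order with $\xi=\frac16$. If the power spectrum must also be positive, only the 2nd order with $\xi=0$ remains. For $\xi=\frac16$, the 0th-order power spectrum takes negative values precisely when $\frac14<m^2/H^2<\frac14+\lambda_c^2$, where $\lambda_c>0$ solves $\sinh(\pi\lambda_c/2)=2\lambda_c$. All the results are derived analytically.

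PACS numbers: 04.62.+v, 98.80.Cq, 98.80.Jk, 02.30.Gp

## 1 Introduction

Vacuum expectation values quadratic in a quantum field diverge in the ultraviolet (UV). In curved spacetime the finite remainder gravitates, so its sign matters. The divergences can be removed in position space by point splitting [1, 2], or mode by mode by adiabatic subtraction [3–5]. A subtracted quantity need not keep the sign of the unsubtracted one. The behavior of subtracted spectra has also motivated modified subtraction schemes [6, 7].

Zhang, Ye and Wang [8] proposed to select the order of subtraction by requiring convergent and positive spectra. From plots and high-$k$ expansions they found that the 2nd order works for $\xi=0$ and the 0th order for $\xi=\frac16$. Their trials gave no order that makes both the power spectrum and the spectral energy density positive for $0<\xi<\frac16$.

Ye, Zhang and Wang [9] then obtained the 2nd-order stress tensor in closed form by point splitting. For $\xi\ne0$ they had to discard higher-order and path-dependent terms, and they checked the outcome against numerical $k$-integration. They reported a positive energy density and spectral energy density for $0\le\xi<1/7.04$ at $m^2/H^2=0.1$, and plotted the mass dependence of the energy density for selected couplings. Their analysis assumes $m^2/H^2\le\frac94-12\xi$. Recently Ye [10] examined the integrated energy density at larger masses for $\xi=0$ and $\xi=\frac16$, using plots and limiting forms.

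These works do not prove positivity uniformly in $m$ and $k$, and they do not identify the couplings for which it holds. In this paper we establish the following results for $0\le\xi\le\frac16$.

**(I)** The 2nd-order energy density is positive if and only if $\xi<\xi_c(m)$, where $\frac17<\xi_c(m)<\frac16$ for every $m>0$. Moreover, $\inf_m\xi_c(m)<0.1442$.

**(II)** Among all adiabatic orders, the regularized spectral energy density is convergent and positive for all $m,k>0$ if and only if the order is 2 and $\xi\le\frac5{72}$, or the order is 0 and $\xi=\frac16$.

**(III)** Among the cases in (II), the power spectrum is positive for all $m,k>0$ if and only if $\xi=0$. For $\xi=\frac16$ it fails exactly in the mass window stated in the abstract.

High-$k$ expansions give only necessary conditions, so the main task is to obtain bounds valid at every $k$. One-sided WKB bounds for Bessel phase functions of real order were obtained by Sturm comparison in Ref. [11]. Our method is in the same spirit. It uses the third-order equation for the squared modulus and also covers imaginary order.

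In Sect. 2, we express both spectra through one function.

In Sect. 3, we list the subtraction terms and derive a comparison formula.

In Sect. 4, we treat $\xi=0$.

In Sect. 5, we derive the threshold $\frac5{72}$.

In Sect. 6, we integrate the spectrum and prove (I).

In Sect. 7, we treat the 0th order.

In Sect. 8, we exclude all orders from the 4th upward, which completes (II) and (III).

Sect. 9 contains the conclusions. Appendix A verifies two polynomial inequalities, and Appendix B bounds the psi functions.

## 2 The scalar field and its spectra in de Sitter space

The metric is $ds^2=a^2(d\tau^2-d\mathbf r^2)$, with $a=1/(H|\tau|)$ and $R=12H^2$. The field obeys $(\Box+m^2+\xi R)\phi=0$. We use the notation

$$
x=k|\tau|,\quad M=\frac{m^2}{H^2},\quad \alpha=1-6\xi,\quad \delta=1-\alpha,\quad \kappa=\alpha\delta,\quad w=M-2\alpha=\tfrac14-\nu^2,
$$

$$
\omega=\sqrt{x^2+M},\qquad z=\frac{M}{\omega^2},\qquad s=1-z,\qquad \theta=x\frac{d}{dx}.
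$$

Throughout, $M>0$ and $0\le\alpha\le1$. Hence either $0\le\nu<\frac32$ or $\nu$ is imaginary.

The rescaled Bunch–Davies modes $v_k=a\phi_k$ satisfy $v_k''+(k^2+w/\tau^2)v_k=0$. For both real and imaginary $\nu$,

$$
|v_k|^2=\frac{|\tau|}{2}\,u(x),\qquad u(x)=\frac\pi2H^{(1)}_\nu(x)H^{(2)}_\nu(x). \tag{1}
$$

Bessel's equation and the Wronskian give

$$
\omega^2u^2=1+\left(2\alpha+\tfrac14\right)u^2-\tfrac12u\,\theta^2u+\tfrac14(\theta u)^2 . \tag{2}
$$

Every product of two solutions of Bessel's equation, and $u$ in particular, is annihilated by the operator

$$
Lh=\theta^3h+4(x^2-\nu^2)\theta h+4x^2h=4\omega\,\theta(\omega h)+\theta(\theta^2-1-8\alpha)h . \tag{3}
$$

The power spectrum and the spectral energy density are [8, 9]

$$
\Delta_k^2=\frac{k^3|v_k|^2}{2\pi^2a^2},\qquad
\rho_k=\frac{k^3}{4\pi^2a^4}\Big[|v_k'|^2+(k^2+m^2a^2)|v_k|^2-\alpha\frac{a'}{a}(|v_k|^2)'+\alpha\frac{a'^2}{a^2}|v_k|^2\Big].
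$$

Using $|v_k'|^2=\frac12(|v_k|^2)''+(k^2+w/\tau^2)|v_k|^2$, we write them as

$$
\Delta_k^2=\frac{H^2}{4\pi^2}x^3u,\qquad \rho_k=\frac{H^4}{8\pi^2}x^3E,\qquad
E=2\omega^2u+\tfrac12\theta^2u+\left(\alpha+\tfrac12\right)\theta u . \tag{4}
$$

Covariant conservation fixes the spectral pressure as $p_k=H^4x^3\,\theta E/(24\pi^2)$. From $Lu=0$ we also obtain

$$
(1-\theta)E=2Mu-\alpha\,\theta(\theta+3)u. \tag{5}
$$

At large $x$ there is the standard expansion [12], which may be differentiated term by term:

$$
xu=1-\frac{w}{2x^2}+\frac{3w(w+2)}{8x^4}-\frac{5w(w+2)(w+6)}{16x^6}+O(x^{-8}). \tag{6}
$$

We shall also need a dispersion relation of classical type,

$$
xu=1+\int_0^\infty\frac{A(t)\,dt}{x^2+t},\qquad A(t)=-\frac{2\cos\pi\nu}{\pi^2}\sqrt t\,K_\nu(\sqrt t)^2 . \tag{7}
$$

To derive it, note that $xu=\frac{2x}{\pi}K_\nu(ix)K_\nu(-ix)$ is analytic in the $x^2$-plane cut along the negative axis. It tends to 1 at infinity and is $o(|x|^{-2})$ at the origin. The identity $K_\nu(ye^{i\pi})+K_\nu(ye^{-i\pi})=2\cos\pi\nu\,K_\nu(y)$ shows that its jump at $x^2=-t$ is $-2\pi iA(t)$. Cauchy's formula then gives (7). Comparison with (6) yields

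$$
\int_0^\infty A\,dt=-\frac w2,\qquad \int_0^\infty tA\,dt=-\frac38w(w+2). \tag{8}
$$

## 3 Adiabatic subtraction and a comparison formula

Equation (2) is the usual WKB equation, written for the inverse effective frequency. Each of its last three terms raises the adiabatic order by two. Iteration gives terms $u_{2j}=\omega^{-2j-1}P_j(z)$, where the polynomials $P_j$ depend only on $\alpha$. By (4), the corresponding terms of the energy are

$$
E_0=2\omega,\qquad E_{2j}=2\omega^2u_{2j}+\left[\tfrac12\theta^2+\left(\alpha+\tfrac12\right)\theta\right]u_{2j-2}. \tag{9}
$$

Regularization of order $2n$ subtracts the terms with $j\le n$. It respects covariant conservation at each order [8].

The derivatives follow from the rule

$$
\theta(\omega^{-p}z^j)=-(p+2j)\,s\,\omega^{-p}z^j. \tag{10}
$$

In particular,

$$
u_0=\frac1\omega,\qquad u_2=\frac{\alpha+\frac34z-\frac58z^2}{\omega^3},\qquad E_2=\frac{\alpha(1+z)+\frac14z^2}{\omega}, \tag{11}
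$$

which are the subtraction terms of Ref. [9]. We denote the 2nd-order remainders by

$$
r=u-u_0-u_2,\qquad \varepsilon=E-E_0-E_2 .
$$

They have the signs of $\Delta^2_{k\,reg}$ and $\rho_{k\,reg}$, respectively. From (6),

$$
r=-\frac{3\kappa}{2x^5}+O(x^{-7}),\qquad
\varepsilon=\frac{\alpha\,[(12\alpha-7)M+10\kappa]}{4x^5}+O(x^{-7}). \tag{12}
$$

Both regularized spectra are therefore UV convergent. They are also infrared convergent, because $\mathrm{Re}\,\nu<\frac32$.

Equation (5) holds order by order, so

$$
(1-\theta)\varepsilon=2Mr-\alpha\,\theta(\theta+3)(r+u_2). \tag{13}
$$

We eliminate the second derivative using $\varepsilon=2\omega^2r+[\frac12\theta^2+(\alpha+\frac12)\theta](r+u_2)$. This gives

$$
(1+2\alpha-\theta)\varepsilon=(2M+4\alpha\omega^2)\,r-2\kappa\,\theta(r+u_2). \tag{14}
$$

The residual of the 2nd-order approximation, computed in Appendix A, is

$$
L(u_0+u_2)=\frac{4s}{\omega^3}P,\qquad
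P=-6\kappa+\tfrac{15}2(5\alpha-3)z+\left(\tfrac{735}{32}-35\alpha\right)z^2+\tfrac{3465}{32}z^2s^2 . \tag{15}
$$

We now convert the sign of a residual into a bound. Let $h$, $\theta h$ and $\theta^2h$ be $O(x^{-3})$ at infinity. Fix $x>0$, and let $D(y)$ be the real solution of $\theta^2D+(y^2-\nu^2)D=0$ with $D=0$ and $\theta D=1$ at $y=x$. Since $N=D^2$ satisfies $LN=0$,

$$
\theta\left[N\theta^2h-\theta N\,\theta h+h\,\theta^2N+4(y^2-\nu^2)Nh\right]=N\,Lh .
$$

The bracket equals $2h(x)$ at $y=x$. It vanishes at infinity, where $\theta^jN=O(y^{j-1})$. Hence

$$
h(x)=-\frac12\int_x^\infty D(y)^2\,(Lh)(y)\,\frac{dy}{y}. \tag{16}
$$

This is variation of constants for $L$, and its kernel is a square. Therefore **if $Lh<0$ on $(x,\infty)$, then $h(x)>0$**, whether $\nu$ is real or imaginary.

## 4 The 2nd-order regularized spectra with $\xi=0$

For $\alpha=1$, the polynomial in (15) is

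$$
P=15z-\tfrac{385}{32}z^2+\tfrac{3465}{32}z^2s^2,
$$

which is positive on $0<z<1$. Thus $Lr<0$, and (16) gives $r>0$. Since $\kappa=0$, equation (14) integrates to

$$
\varepsilon(x)=x^3\int_x^\infty(6M+4y^2)\,r(y)\,\frac{dy}{y^4}>0 .
$$

We conclude that

$$
\Delta^2_{k\,reg}>0\quad\text{and}\quad\rho_{k\,reg}>0\qquad\text{for }\xi=0\text{ and all }m,k>0. \tag{17}
$$

## 5 The 2nd-order regularized spectral energy density with small $\xi>0$

For $0<\xi<\frac16$, equation (12) shows that the power spectrum is negative at high $k$, in agreement with Ref. [8]. The argument of Sect. 4 therefore no longer applies.

Equation (12) also shows that $\rho_{k\,reg}$ is negative at high $k$ whenever

$$
\frac5{72}<\xi<\frac16,\qquad \frac{m^2}{H^2}>\frac{60\,\xi(1-6\xi)}{72\xi-5}. \tag{18}
$$

For $\xi=1/7.04$ this already happens at $m^2/H^2=\frac14$. We now show that for $\xi\le\frac5{72}$ no negative value occurs at any $k$. We treat two overlapping mass ranges.

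**Light fields.** Let $M\le2\alpha$ and $\alpha\ge\frac4{11}$. Then $-2<w\le0$ and $\frac12\le\nu<\frac32$, so $A\ge0$. Define

$$
B(t)=t\int_t^\infty\frac{A(t')}{t'^2}\,dt',\qquad S(x)=1+\int_0^\infty\frac{B(t)\,dt}{x^2+t}.
$$

By (8),

$$
\int_0^\infty B\,dt=\frac{|w|}4,\qquad \int_0^\infty tB\,dt=\frac{|w|(2-|w|)}8 . \tag{19}
$$

The function $y^\nu K_\nu(y)$ decreases, so $t^{\nu-1/2}A(t)$ is nonincreasing. It follows that $B\le A/(\nu+\frac12)$, that is,

$$
2A-B\ge2\nu B\ge0 . \tag{20}
$$

Rescaling $t$ shows that $\theta$ acts on the integral in $S$ by the replacement $B\to2tB'=2(B-A)$. Thus $(1-\theta)(S/x)=2u$. Equation (5), together with $E=2x+O(1/x)$, then gives

$$
E=2x+\left[M-\tfrac\alpha2\theta(\theta+3)\right]\frac Sx .
$$

Since $-\frac12\theta(\theta+3)(S/x)=x^{-1}(1+\frac12\theta)(1-\theta)S$, we obtain

$$
xE=2x^2+M+\alpha+M\int_0^\infty\frac{B\,dt}{x^2+t}+\alpha\int_0^\infty\frac{t(2A-B)}{(x^2+t)^2}\,dt . \tag{21}
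$$

Put $c=x/\omega$ and $q=(1-c)/(1+c)$. Then $2x^2+M-2x\omega=Mq$. Using $M=2\alpha-|w|$ and (11), we find

$$
2x^2+M+\alpha-x(E_0+E_2)=q^2\Big\{3\alpha+c\Big[\alpha(6+4c+c^2)-\tfrac14(1+c)^4\Big]\Big\}-|w|q . \tag{22}
$$

The ratio $(1+c)^4/(6+4c+c^2)$ increases on $[0,1]$ up to $\frac{16}{11}$. The square bracket is therefore nonnegative for $\alpha\ge\frac4{11}$.

By (19), the last term of (22) equals $-4q\int B\,dt$. Also $M=q(\omega+x)^2\ge4qx^2$, so

$$
\frac{M}{x^2+t}-4q\ge-\frac{4qt}{x^2+t}.
$$

We combine this with (20)–(22) and complete the square in $1/(x^2+t)$:

$$
x\varepsilon\ge3\alpha q^2+\int_0^\infty tB\left[\frac{2\nu\alpha}{(x^2+t)^2}-\frac{4q}{x^2+t}\right]dt
\ge q^2\left[3\alpha-\frac{|w|(2-|w|)}{4\nu\alpha}\right].
$$

Finally, $2\nu=\sqrt{1+4|w|}\ge1+|w|$ and $|w|(2-|w|)\le\frac23(1+|w|)$. Hence

$$
x\varepsilon\ge\frac{9\alpha^2-1}{3\alpha}\left(\frac{\omega-x}{\omega+x}\right)^2>0\qquad\left(M\le2\alpha,\ \ \xi\le\tfrac7{66}\right). \tag{23}
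$$

**Heavy fields.** Let $M\ge1$ and $\frac7{12}\le\alpha\le1$. We bound $r$ from below by the function

$$
\eta=-\frac{\delta s^3}{\omega^5}\left(\tfrac32\alpha+\beta z\right),\qquad \beta=\beta_0-\frac2M,\qquad\beta_0=3\alpha+\tfrac98 . \tag{24}
$$

Its leading term at high $k$ agrees with that of $r$. Appendix A proves that, for all $x>0$,

$$
L(u_0+u_2+\eta)>0, \tag{25}
$$

$$
(M+2\alpha\omega^2)\,\eta-\kappa\,\theta(u_2+\eta)\ge0 . \tag{26}
$$

By (25) and (16), $h=r-\eta$ is positive. Set $U=\varepsilon-2\kappa h$. Then (14) becomes

$$
(1+2\alpha-\theta)U=2\left[M+2\alpha\omega^2-(1+2\alpha)\kappa\right]h+2\left[(M+2\alpha\omega^2)\eta-\kappa\,\theta(u_2+\eta)\right].
$$

The first term on the right is positive, because $(1+2\alpha)\kappa\le\frac34<M$. The second is nonnegative by (26). Thus $x^{-1-2\alpha}U$ is strictly decreasing. It tends to zero at infinity, so $U>0$, and hence $\varepsilon=U+2\kappa h>0$.

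The condition $\alpha\ge\frac7{12}$ means $\xi\le\frac5{72}$. It implies $2\alpha>1$, so the two ranges cover every mass. We obtain

$$
\boxed{\ \rho_{k\,reg}>0\ \text{ at the 2nd order for all }m,k>0\iff0\le\xi\le\tfrac5{72}\ } \tag{27}
$$

Necessity follows from (18) for $\xi<\frac16$. For $\xi=\frac16$ it follows from (32) below, which shows that the integrated energy density is negative.

## 6 The 2nd-order regularized stress tensor with general $\xi$

We first carry out the $k$-integration. Multiply (13) by $x^2$ and integrate:

$$
4\int_0^\infty x^2\varepsilon\,dx=2M\int_0^\infty x^2r\,dx-\alpha\Big[x^3\,\theta(r+u_2)\Big]_0^\infty=2M\int_0^\infty x^2r\,dx+3\alpha^2 .
$$

The boundary terms at $x=0$ vanish because $\mathrm{Re}\,\nu<\frac32$. At infinity only $u_2\simeq\alpha/x^3$ contributes. Similarly, $\int x^2\theta\varepsilon\,dx=-3\int x^2\varepsilon\,dx$, so $p_{reg}=-\rho_{reg}$. Therefore

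$$
\langle T_{\mu\nu}\rangle_{reg}=g_{\mu\nu}\Lambda,\qquad \Lambda=\frac{m^2}{4}G(0)_{reg}+\frac{3\alpha^2H^4}{32\pi^2}, \tag{28}
$$

where $G(0)_{reg}=\int\Delta^2_{k\,reg}\,dk/k$.

The coincidence limit of the 2nd-order regularized Green's function is known [2, 9]:

$$
G(0)_{reg}=\frac{H^2}{16\pi^2}\left[w\big(\Psi(w)-\ln M\big)+2\alpha-\tfrac23\right],\qquad \Psi(w)=\psi\!\left(\tfrac32+\nu\right)+\psi\!\left(\tfrac32-\nu\right).
$$

Both sides are analytic in $M>0$, so the formula includes imaginary $\nu$. Thus

$$
\Lambda=\frac{H^4}{64\pi^2}F(M,\alpha),\qquad F=M\left[w\big(\Psi(w)-\ln M\big)+2\alpha-\tfrac23\right]+6\alpha^2 . \tag{29}
$$

This is the point-splitting result of Ref. [9]. The derivation shows analytically that it equals the adiabatic result, and no path-dependent term arises in (28).

We now determine the sign of $F$. The partial-fraction series of $\psi$ gives, for $w>-2$,

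$$
\Psi(w)=1-2\gamma+\sum_{l\ge1}\frac{2l+1}{l(l+1)}\,\frac{w}{l(l+1)+w}, \tag{30}
$$

where $\gamma$ is Euler's constant. Each function $w^2/(l(l+1)+w)$ is strictly convex, so $w\Psi(w)$ is convex. Hence

$$
\partial_\alpha^2F=4M\,(w\Psi)''+12>0 . \tag{31}
$$

Appendix B proves that

$$
F(M,0)<0<F\!\left(M,\tfrac17\right)\qquad\text{for all }M>0 . \tag{32}
$$

By convexity, $F(M,\cdot)$ has exactly one zero in $[0,1]$. The zero lies in $(0,\frac17)$, with $F$ negative below it and positive above it. Since $\alpha=\frac17$ corresponds to $\xi=\frac17$, we obtain

$$
\boxed{\ \Lambda>0\iff\xi<\xi_c(m),\qquad \tfrac17<\xi_c(m)<\tfrac16\quad\text{for every }m>0\ } \tag{33}
$$

The limits of $\xi_c$ are explicit. For fixed $0<\alpha<1$, $F\to6\alpha^2$ as $M\to0$. For large $w$, Stirling's series gives $\Psi=\ln w+\frac2{3w}-\frac1{15w^2}+O(w^{-3})$, so $F\to8\alpha^2-\frac1{15}$ as $M\to\infty$. Consequently

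$$
\lim_{m\to0}\xi_c=\frac16,\qquad \lim_{m\to\infty}\xi_c=\frac16\Big(1-\frac1{\sqrt{120}}\Big)\simeq0.1515 . \tag{34}
$$

The bound $\frac17\simeq0.1429$ is within one percent of the best mass-independent bound. To see this, take $M=0.52$ and $\alpha=0.135$. Then $\nu=0$ and $\Psi=4-2\gamma-4\ln2\simeq0.07298$, so

$$
F\simeq-0.11177+0.10935<0 .
$$

At this mass, $\xi_c<0.865/6<0.1442$. This completes the proof of (I).

Ref. [9] states that the energy density, as well as its spectrum, becomes negative for $\xi>1/7.04$. By (33), this is not so for the integrated quantity. At the mass $M=0.1$ used there, (30) gives $\Psi\le1-2\gamma+w$, and hence $F(0.1,0.11)>0.003$. The critical coupling at that mass therefore exceeds $0.148$, while $1/7.04\simeq0.142$.

## 7 The 0th-order regularized spectra for $\xi=\frac16$

At high $k$, $E-E_0=\alpha/x+O(x^{-3})$, and for $\alpha=0$ this difference is $O(x^{-5})$. The 0th order is thus convergent only for $\xi=\frac16$. In this section $\alpha=0$ and $w=M$.

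Equations (2) and (4) give

$$
E=\omega^2u+\frac{1}{u}\left[1+\frac14\Big(\frac{d(xu)}{dx}\Big)^2\right].
$$

Here $\cos\pi\nu>0$, so (7) implies $d(xu)/dx>0$. The arithmetic–geometric mean inequality gives $E>2\omega$, that is,

$$
\rho_{k\,reg}>0\qquad\text{for all }m,k>0 . \tag{35}
$$

The power spectrum has the sign of $\omega u-1$, and this sign depends on the mass.

**The range $M\le\frac14$.** Let $n(t)=4\pi^{-2}\cos\pi\nu\,K_\nu(t)^2$. Since $xu\to0$ as $x\to0$, equations (7) and (8) show that $n$ is a probability density with second moment $M/2$, and that

$$
xu=\int_0^\infty\frac{x^2}{x^2+t^2}\,n(t)\,dt .
$$

The density $n$ decreases. It is therefore a mixture of uniform densities on intervals $[0,T]$, with probability weight $-Tn'(T)\,dT$. The mean of $T^2$ is $3M/2$.

The average of $x^2/(x^2+t^2)$ over $[0,T]$ is $\int_0^1x^2(x^2+T^2t^2)^{-1}dt$, which is convex in $T^2$. With $b^2=3M/(2x^2)$, Jensen's inequality gives

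$$
xu\ge\frac{\arctan b}{b}>\frac1{\sqrt{1+2b^2/3}}=\frac x\omega .
$$

The strict inequality follows by integrating $(1+b^2)^{-1}>(1+2b^2/3)^{-3/2}$. So the power spectrum is positive in this range.

**The range $M>\frac14$.** Write $\nu=i\lambda$ with $\lambda>0$. The small-$x$ form of (1) is

$$
u=\frac{\cosh\pi\lambda-\cos(2\lambda\ln x+\text{const})}{\lambda\sinh\pi\lambda}+O(x^2), \tag{36}
$$

so that

$$
\liminf_{x\to0}\,\omega u=\frac{\sqrt{\lambda^2+1/4}}{\lambda}\tanh\frac{\pi\lambda}2 .
$$

This is less than 1 exactly when $\sinh(\pi\lambda/2)<2\lambda$, which means $\lambda<\lambda_c\simeq0.785$. In that case the power spectrum takes negative values.

It remains to prove positivity at every $x$ when $\lambda\ge\lambda_c$. We use a monotonicity argument of Sonin–Pólya type [13]. Put $y=\sqrt{\omega u}$, and let a dot denote $d/d\zeta$, where $d\zeta=-\omega\,dx/x$. Then (2) becomes

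$$
\ddot y+(1+Q)y=y^{-3},\qquad Q=-\frac{z^2(6-5z)}{4M}. \tag{37}
$$

We have $-1<-\frac{8}{25M}\le Q<0$, and $\dot Q>0$ for $z>\frac45$. Also $Lu_0=3\omega^{-1}sz(4-5z)$, so (16) gives $y>1$ for $z\le\frac45$.

Suppose that $y\le1$ at some point, which must have $z>\frac45$. Let $y_-$ be the smaller positive root of

$$
(1+Q)y_-^2+y_-^{-2}=\dot y^2+(1+Q)y^2+y^{-2}.
$$

Then $y_-\le y$. Whenever $y_-\le1$ the root is simple, and (37) gives

$$
2\left[(1+Q)y_--y_-^{-3}\right]\dot y_-=\dot Q\,(y^2-y_-^2),
$$

where the bracket on the left is negative. Thus $y_-$ is nonincreasing from the supposed point onward. It cannot remain constant, since then $y=y_-$ would be constant, and by (37) so would $Q$. Hence $\lim_{x\to0}y_-<1$.

By (36), $y$ has local minima at arbitrarily small $x$. At each of them $\dot y=0$ and $y^{-4}\ge1+Q$, so $y=y_-$. This gives $\liminf\omega u<1$, which contradicts $\lambda\ge\lambda_c$. We conclude that

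$$
\boxed{\ \Delta^2_{k\,reg}>0\ \text{ for all }k\iff \frac{m^2}{H^2}\le\frac14\ \ \text{or}\ \ \frac{m^2}{H^2}\ge\frac14+\lambda_c^2\simeq0.866\ } \tag{38}
$$

The excluded window begins where $\nu$ becomes imaginary, just beyond the range studied in Ref. [9].

## 8 The 4th- and higher-order regularization

Negative 4th-order spectra were exhibited in Refs. [8, 9]. We show that they occur at every order $2n\ge4$ and for every coupling.

By (9), $E_{2j}=\omega^{1-2j}Q_j(z)$, where the polynomials $Q_j$ are independent of $M$. By (10), all $\theta$-derivatives vanish at $z=1$. There the iteration of (2) reduces to the expansion of $(M-2\alpha-\frac14)^{-1/2}$ in inverse powers of $M$. Hence

$$
Q_j(1)=2P_j(1)=\frac{2}{4^j}\binom{2j}{j}\left(2\alpha+\tfrac14\right)^j>0 .
$$

Fix $z_0<1$ with $Q_n(z_0)>0$, and let $M\to0$ with $x^2=M(1-z_0)/z_0$. The subtraction term $\sum_{j\le n}E_{2j}$ then grows as a positive multiple of $x^{1-2n}$, which is at least as fast as $x^{-3}$.

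For small $M$ the index $\nu$ is real, and (4) can be written as

$$
E=\frac\pi2\left[\left|xH^{(1)}_{\nu-1}+\left(\alpha+\tfrac12-\nu\right)H^{(1)}_\nu\right|^2+(\omega^2+\kappa)\left|H^{(1)}_\nu\right|^2\right].
$$

Nicholson's formula [12],

$$
|H^{(1)}_\nu(x)|^2=\frac8{\pi^2}\int_0^\infty K_0(2x\sinh t)\cosh2\nu t\,dt,
$$

shows that the modulus increases with $|\nu|$. So, uniformly along our limit, $x|H^{(1)}_{\nu-1}|=O(1)$ and $|H^{(1)}_\nu|^2=O(x^{-2\nu_0})$, where $\nu_0=(\frac14+2\alpha)^{1/2}$.

If $\alpha<1$, then $2\nu_0<3$ and $E=o(x^{-3})$. If $\alpha=1$, then $\kappa=0$, and both $\omega^2$ and $\frac32-\nu$ are $O(x^2)$, so $E=O(x^{-1})$. In either case the subtraction term eventually exceeds $E$.

Thus, at every order $2n\ge4$, $\rho_{k\,reg}$ takes negative values for all sufficiently small masses. Together with (27) and (35), this proves (II). Statement (III) then follows from (12), (17) and (38).

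## 9 Conclusion and Discussions

The table lists the couplings in $[0,\frac16]$ for which positivity holds for every mass and wavenumber.

| Order | $\rho_{k\,reg}$ convergent and positive | Both spectra convergent and positive |
|---|---|---|
| 0 | $\xi=\frac16$ | none |
| 2 | $0\le\xi\le\frac5{72}$ | $\xi=0$ |
| $\ge4$ | none | none |

The integrated 2nd-order energy density is positive on the larger range $\xi<\xi_c(m)$, which contains $[0,\frac17]$ for every mass. This extends the range reported in Ref. [9] in both coupling and mass, and replaces numerical evidence by a proof. If positivity is required for all masses, the table also settles the choice of order for this field, which Refs. [8, 9] left to trial and error.

We have not found the exact spectral threshold at each fixed mass. For a light field it is larger than $\frac5{72}$, as (23) shows. The numerical value $1/7.04$ at $m^2/H^2=0.1$, read as a spectral threshold, is compatible with our results but is not derived here.

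Positivity of subtracted spectra is the criterion of Refs. [8, 9], and it is not one of Wald's axioms [14]. The tensor (29) differs from the conventional 4th-order tensor [2] by $g_{\mu\nu}(8\alpha^2-\frac1{15})H^4/(64\pi^2)$. Our results determine when the criterion can be met in de Sitter space. They make no claim about the trace anomaly or about other spacetimes.

## Appendix A Two polynomial inequalities

From (10) and (11),

$$
\theta u_2=-\frac{s}{\omega^3}\left(3\alpha+\tfrac{15}4z-\tfrac{35}8z^2\right),
$$

$$
(\theta^2-1-8\alpha)u_2=\frac1{\omega^3}\left[8\kappa+(18-30\alpha)z+(20\alpha-75)z^2+\tfrac{385}4z^3-\tfrac{315}8z^4\right].
$$

We also have $\theta(\omega u_0)=0$ and $4\omega\,\theta(\omega u_2)=-\theta(\theta^2-1-8\alpha)u_0$. Hence $L(u_0+u_2)=\theta(\theta^2-1-8\alpha)u_2$, which is (15).

Now let $\frac7{12}\le\alpha\le1$, $M\ge1$ and $0<z<1$. In this range,

$$
\kappa\le\tfrac14,\qquad 0<\beta\le\beta_0\le\tfrac{33}8,\qquad \delta\beta\le\delta\beta_0\le\tfrac{115}{96}<\tfrac65 .
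$$

The two terms of $\eta$ are constant multiples of $x^6\omega^{-11}$ and $x^6\omega^{-13}$. The operator $\theta$ multiplies them by $11z-5$ and $13z-7$, respectively.

**Proof of (26).** The left side equals $\delta s\,\omega^{-3}(I_0+zs^2I_1/M)$, where

$$
\begin{aligned}
I_0&=\alpha\left(3\alpha+\tfrac{15}4z-\tfrac{35}8z^2\right)-s^2(z+2\alpha)\left(\tfrac32\alpha+\beta_0z\right)\\
&=z^2\left[9\alpha^2+\tfrac{\alpha-9}8+\left(\tfrac94+\tfrac94\alpha-6\alpha^2\right)z-\beta_0z^2\right],\\
I_1&=\alpha\left(4-\tfrac{15}2\kappa\right)+\left(2+\tfrac{33}2\alpha\kappa\right)z+\kappa\beta z(13z-7).
\end{aligned}
$$

The last bracket in $I_0$ is concave in $z$. Its endpoint values, $9\alpha^2+\frac{\alpha-9}8$ and $3\alpha^2-\frac58\alpha$, are positive, so $I_0>0$. Since $z(13z-7)>-1$,

$$
I_1\ge\tfrac7{12}\cdot\tfrac{17}8-\tfrac{33}{32}>0 .
$$

This proves (26).

**Proof of (25).** The operator $\theta(\theta^2-1-8\alpha)$ multiplies $x^6\omega^{-11}$ and $x^6\omega^{-13}$ by

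$$
\begin{aligned}
T_1&=(210-48\alpha)z-s\,(2145z^2-858z+120-40\alpha),\\
T_2&=210-48\alpha-s\,(3315z^2-1950z+546-104\alpha),
\end{aligned}
$$

respectively. With (15), this gives

$$
L(u_0+u_2+\eta)=\frac{4s}{\omega^3}\left(J_0-\frac{zs^2}{M}J_1\right),
$$

$$
J_0=P+\delta s^2\left[\alpha(6-15z)+\beta_0z(6-12z)\right],\qquad
J_1=12\delta(s-z)+\tfrac38\kappa T_1+\tfrac14\delta\beta zT_2 .
$$

We show that $J_0>86z^2s^2$ and $J_1\le72z$. Since $M\ge1$, these two bounds imply (25).

Expansion gives $J_0=d_1zs^2+z^2(d_2s+d_3z+d_4s^2)$, with

$$
\begin{aligned}
d_1&=\tfrac34(12\alpha-7)(\alpha+3), & d_2&=18\alpha^2+22\alpha-\tfrac{705}{32},\\
d_3&=\tfrac\alpha2(12\alpha-7)+\tfrac{15}{32}, & d_4&=\tfrac{3465}{32}-\delta\left(36\alpha+\tfrac{27}2\right).
\end{aligned}
$$

All four coefficients increase on $[\frac7{12},1]$. At $\alpha=\frac7{12}$ they equal $0$, $-\frac{295}{96}$, $\frac{15}{32}$ and $\frac{3005}{32}>93$. Therefore

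$$
J_0\ge z^2\left(\tfrac{15}{32}-\tfrac{85}{24}s+93s^2\right)>86z^2s^2,
$$

because $7s^2-\frac{85}{24}s+\frac{15}{32}$ has negative discriminant.

For $J_1$, write $12\delta s=\frac38\kappa s\cdot32/\alpha$. We have $120-40\alpha-32/\alpha\ge41$, by concavity and the endpoint values. We also have $2145z^2+41\ge593z$ and $210-48\alpha\le182$. Hence

$$
12\delta(s-z)+\tfrac38\kappa T_1\le\tfrac3{32}z\,(182+265s).
$$

Next, $3315z^2-1950z\ge-287$, so $T_2\le182-155s$ and

$$
\tfrac14\delta\beta zT_2\le\tfrac3{10}z\,(182-155s).
$$

The sum of these two upper bounds is less than $72z$, as required.

## Appendix B Bounds on the psi functions

We use the remainder of the third Riesz mean of the spectrum $l(l+1)$ of the two-sphere. See Ref. [14] for related eigenvalue sums. The properties we need are derived here.

For $n\ge1$ and $n(n-1)\le t\le n(n+1)$, put $d=t-n^2$ and $p=n^2-d^2\ge0$. Define

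$$
\mathcal R(t)=\frac{t^2}3+\frac{p(1+d)}3-\frac{p^2}4 .
$$

Then $\mathcal R'=p(1+d)$, $\mathcal R''=p-2d(1+d)$ and $\mathcal R'''=6(n^2-t-\frac13)$. At the ends of each interval, $(\mathcal R,\mathcal R',\mathcal R'')=(t^2/3,0,-2t)$, so $\mathcal R$ is twice continuously differentiable.

The minimum of $\mathcal R$ on the $n$th interval is $(n^2-1)^2/12$, attained at $d=-1$. If $d\le-1$, then $\mathcal R\le t^2/3$. Otherwise, completing the square in $p$ gives $\mathcal R\le t^2/3+(1+d)^2/9$, and $0<1+d\le t/n$. Thus

$$
\mathcal R\ge0\quad(t\ge0),\qquad \mathcal R\le\tfrac{13}{36}t^2\quad(t\ge2). \tag{B1}
$$

For $w>0$, three integrations by parts give

$$
4\int_0^\infty\frac{\mathcal R\,dt}{(t+w)^5}=\int_0^\infty\frac{n^2-t-\frac13}{(t+w)^2}\,dt=\ln w+\frac2{3w}-\Psi(w). \tag{B2}
$$

For the last equality, write $n^2=\sum_{l(l+1)<t}(2l+1)$ and integrate up to $t=N(N+1)$. Then let $N\to\infty$, using

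$$
\sum_{l=0}^{N-1}\frac{2l+1}{l(l+1)+w}=2\ln N+\frac1w-\Psi(w)+o(1).
$$

**The inequality $F(M,0)<0$.** By (29), $F(M,0)=M^2[\Psi(M)-\ln M-\frac2{3M}]$. This is negative by (B1) and (B2).

**The inequality $F(M,\frac17)>0$.** Now $M=w+\frac27$ and

$$
F=Mw(\Psi-\ln M)-\tfrac8{21}M+\tfrac6{49}.
$$

If $w\le0$, then $\Psi<0$ by (30), so $w\Psi\ge0$. Also $M\ln(1/M)\le e^{-1}<\frac8{21}$. Hence

$$
F\ge\tfrac6{49}-\tfrac8{21}(M+|w|)=\tfrac2{147}>0 .
$$

If $w>0$, put $y=2/(w+2)\in(0,1)$. On $[0,2]$ we have $\mathcal R=\frac23t^3-\frac14t^4$. Evaluating this part of (B2) exactly gives

$$
\Psi=\ln(w+2)-\tfrac23y-\tfrac16y^2+\tfrac1{12}y^4-4\int_2^\infty\frac{\mathcal R\,dt}{(t+w)^5}.
$$

Since $4\int_2^\infty t^2(t+w)^{-5}dt=\frac1{12}y^2+\frac16y^3+\frac14y^4$, the bound (B1) yields

$$
\Psi\ge\ln(w+2)-\sum_{j=1}^4b_jy^j,\qquad (b_1,b_2,b_3,b_4)=\left(\tfrac23,\tfrac{85}{432},\tfrac{13}{216},\tfrac1{144}\right).
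$$

Set $b_j=0$ for $j>4$. Using $w=(w+2)(1-y)$ and $M=(w+2)(1-\frac67y)$, we obtain

$$
\frac{F}{Mw}=\Psi-\ln M+\frac1{21w}-\frac3{7M}\ge\sum_{j\ge1}a_jy^j,\qquad
a_j=\frac1{42}+\Big(\frac67\Big)^j\Big(\frac1j-\frac14\Big)-b_j . \tag{B3}
$$

Here $a_1=0$. The next coefficients, rounded down, are as follows.

| $j$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 | 16 | 17 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\lfloor10^3a_j\rfloor$ | 10 | 16 | 16 | 0 | −10 | −13 | −13 | −11 | −9 | −6 | −3 | 0 | 3 | 5 | 7 | 9 |
| partial sum | 10 | 26 | 42 | 42 | 32 | 19 | 6 | −5 | −14 | −20 | −23 | −23 | −20 | −15 | −8 | 1 |

All later $a_j$ are positive, because $(\frac67)^j(\frac14-\frac1j)$ decreases for $j\ge8$. The first seven partial sums in the table add up to $177$, and the negative ones add up to $-128$.

The twice-iterated partial sums of the $a_j$ are therefore positive for every $j\ge2$. These are the Taylor coefficients of $(1-y)^{-2}\sum_ja_jy^j$. Hence the series in (B3) is positive on $0<y<1$, which completes the proof of (32).
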